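\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\epsi}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Abelian-cube-free colorings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian square, or cube, consists of two, or three, consecutive blocks that are rearrangements of one another. Wilson and Wood (2018) proved that no fixed number of colors avoids abelian squares on the paths of all trees, while four colors avoid abelian fourth powers. They asked whether abelian cubes can be avoided with a bounded number of colors, on vertices and on edges. We answer both questions affirmatively. Adapting the erasing procedure of Kozik and Micek, we avoid all abelian powers of exponent at least $2+\epsi$, even when every level of the tree must be colored from its own list of constant size. Without lists we also give explicit colorings. Eight edge colors avoid every exponent above $2$, and sixteen vertex colors avoid cubes. For $N\geq96$, avoiding all exponents above $2+\frac1N$ on vertices takes $N+1$ or $N+2$ colors. Finally, we show that with arbitrary lists of constant size no abelian power can be avoided, even on binary trees.
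\end{abstract}

\maketitle

\section{Introduction}

Two finite sequences are \emph{anagrams} if one is a rearrangement of the other. An \emph{$r$-anagram} ($r\geq2$) is a concatenation of $r$ nonempty blocks that are anagrams of one another. For $r=2$ and $r=3$ it is called an \emph{abelian square} and an \emph{abelian cube}, respectively.

Erd\H{o}s \cite{Erd61} asked in 1961 for an infinite sequence over a finite alphabet that contains no abelian square. Evdokimov \cite{Evd68} found one, and Ker\"anen \cite{Ker92} brought the alphabet down to the optimal $4$ symbols. For abelian cubes $3$ symbols suffice, by a theorem of Dekking \cite{Dek79}.

Alon et al.\ \cite{AGHR02} suggested asking such questions about graphs. Let $\phi_r(G)$ be the least number of colors in a vertex coloring of $G$ in which the colors along no simple path form an $r$-anagram. Let $\phi'_r(G)$ be the corresponding number for edge colorings. On trees these parameters depend dramatically on $r$.

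\begin{theorem}[Wilson and Wood \cite{WW18}]\label{thm:WW}
The parameters $\phi_2$ and $\phi'_2$ are unbounded on trees. For $r\geq4$, every tree $T$ satisfies $\phi_r(T)\leq4$ and $\phi'_r(T)\leq4$.
\end{theorem}

\noindent Kam\v{c}ev, {\L}uczak and Sudakov \cite{KLS18} showed that $\phi_2$ is unbounded already on binary trees. One value of $r$ is missing from Theorem \ref{thm:WW}.

\begin{problem}[Wilson and Wood \cite{WW18}]\label{prob}
Are $\phi_3$ and $\phi'_3$ bounded on trees?
\end{problem}

\noindent The best bounds we know of are those of \cite{WW18}. They are linear in the pathwidth, and hence $O(\log n)$ for trees on $n$ vertices. To see the difficulty, color a rooted tree level by level with Ker\"anen's sequence. Among four consecutive blocks of a path, two adjacent ones lie on the same side of its highest vertex, so there is no $4$-anagram. With three blocks the highest vertex may be the center of the middle one, and then the outer blocks are automatically anagrams.

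For ordinary repetitions, a similar boundary appears when colors must be chosen from prescribed lists. Squares $XX$ cannot be avoided on all trees with lists of constant size \cite{FOOZ11}, but slightly longer repetitions can.

\begin{theorem}[Kozik and Micek \cite{KM13}]\label{thm:KM}
For each $\epsi>0$ there is $c$ with the following property. The vertices of any tree can be colored from any lists of size $c$ so that no path reads $XXY$, where $X$ is nonempty and $Y$ is a prefix of $X$ with $|Y|\geq\epsi|X|$.
\end{theorem}

The idea of \cite{KM13} is to forbid more than is required on the paths that run towards the root, namely equal blocks separated by a gap proportional to their length. This controls the paths that turn at their highest vertex. The stronger condition is met by a procedure that chooses colors one at a time and erases the offending block whenever it fails. As in \cite{MT10,GKM13}, the procedure succeeds because its failed runs have descriptions that are too short.

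We carry this plan over to anagrams. An \emph{abelian power of exponent $2+\frac ml$}, where $1\leq m\leq l$, is a sequence $X_1X_2X_3$ such that $X_1$ and $X_2$ are anagrams of length $l$, and $X_3$ is an anagram of the prefix of $X_1$ of length $m$. These are the strong abelian powers of Samsonov and Shur \cite{SS12}. Exponent $3$ gives abelian cubes. Powers of higher exponent begin with a cube, so we need not consider them. Our first result solves Problem \ref{prob}.

\begin{theorem}\label{thm:main}
For each $\epsi\in(0,1]$ there is $c$ with the following property. Let $T$ be a rooted tree and let $L_1,L_2,\ldots$ be lists of size $c$. Then the vertices of $T$ can be colored, with those of depth $i$ colored from $L_i$, so that no path reads an abelian power of exponent at least $2+\epsi$. The same holds for edges.
\end{theorem}

The procedure does not apply directly. An erased block cannot be recovered from its anagram, and a random sequence is an abelian square with a probability that is only polynomially small \cite{RS09}. We therefore run the procedure many times, on sparser and sparser sets of levels. Each run leaves a margin that the later runs cannot use up.

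When all lists are equal, the sequence of level colors can be made explicit. We derive it from a sequence of Cambie, Kalviainen and Shallit \cite{CKS26}. This gives a second solution of Problem \ref{prob}, with $\phi_3(T)\leq16$ and $\phi_3'(T)\leq8$.

\begin{theorem}\label{thm:explicit}
Every tree has
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item an edge coloring with $8$ colors and no abelian power of exponent above $2$,
\item a vertex coloring with $16$ colors and no abelian power of exponent above $2+\frac14$,
\item for each $N\geq96$, a vertex coloring with $N+2$ colors and no abelian power of exponent above $2+\frac1N$.
\end{enumerate}
In \textup{(iii)}, $N$ colors do not suffice for all trees.
\end{theorem}

\noindent The exponent in (i) is optimal by Theorem \ref{thm:WW}. We do not know whether $N+1$ colors suffice in (iii), nor the least number of colors that avoids cubes.

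Unlike Theorem \ref{thm:KM}, Theorem \ref{thm:main} requires the vertices of one level to share a list. Our last result shows that this assumption cannot be dropped, however large the exponent.

\begin{theorem}\label{thm:lists}
For all $r\geq2$ and $k\geq1$ there is a tree of maximum degree at most $3$, with a list of size $k$ at each vertex, such that every coloring from these lists has an $r$-anagram on some path.
\end{theorem}

\section{Proofs}

All trees are rooted. The \emph{depth} of a vertex is one more than its distance to the root, and the depth of an edge is the smaller depth of its ends. The \emph{top} of a path is its vertex of least depth. To \emph{color by} a sequence $w$ is to give the color $w_i$ to all vertices, or all edges, of depth $i$.

A \emph{factor} of a sequence is a block of consecutive terms. We write $e(a)$ for the unit vector indexed by the color $a$. For a finite sequence $X$, let $\Psi(X)$ be the sum of $e(a)$ over its terms $a$. Thus $X$ and $Y$ are anagrams exactly when $\Psi(X)=\Psi(Y)$. Intervals are intervals of integers, $[n]=\{1,\ldots,n\}$, and $\one_I$ is the indicator function of $I$.

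Let $0<\delta\leq1$. A \emph{$\delta$-test of size $s\geq1$} consists of an interval $W\subseteq[n]$ with $s$ elements, called its \emph{window}, and four possibly empty intervals $I_1,\ldots,I_4\subseteq W$ such that
\[
f=\one_{I_1}+\one_{I_2}-\one_{I_3}-\one_{I_4}
\]
equals $1$ throughout some interval with at least $\delta s$ elements. A sequence $w_1\ldots w_n$ \emph{passes} the test if $\sum_i f(i)e(w_i)\neq0$.

Suppose that a tree with $n$ levels is colored by $w_1\ldots w_n$ and that some path reads an abelian power $X_1X_2X_3$ with $m\geq\epsi l$. We show that $w$ fails an $\frac{\epsi}{6}$-test. Number the colored elements of the path (vertices or edges) from $1$ to $2l+m$. The path climbs to its top and then descends. So there is an integer $\mu$ such that the depth of the $i$-th element is $|i-\mu/2|$ plus a constant. Distinct elements $i,i'$ have equal depth only if $i+i'=\mu$, and the depths along any subpath, taken with multiplicity, form at most two intervals.

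If $\mu>2l+\lceil m/2\rceil$, then each $i\leq\lceil m/2\rceil$ has $\mu-i>2l$. The depths of these elements form an interval, and each occurs once in $X_1$ and never in $X_2$. Let $f(x)$ be the number of elements of depth $x$ in $X_1$ minus their number in $X_2$.

Otherwise each of the last $\lceil m/2\rceil$ elements has $\mu-i\leq0$. The depths of these elements form an interval, and each occurs once in $X_3$ and nowhere else on the path. Define $f$ in the same way from $X_3$ and the prefix of $X_1$ of length $m$.

In both cases $\sum_i f(i)e(w_i)=0$. The depths of the path form a window of size $s\leq3l$, and $m/2\geq\epsi s/6$. This reduces Theorem \ref{thm:main} to the next lemma.

\begin{lemma}\label{lem:tests}
For each $\delta\in(0,1]$ there is $c$ such that, for all $n$ and all lists $L_1,\ldots,L_n$ of size $c$, some sequence with $w_i\in L_i$ passes every $\delta$-test.
\end{lemma}

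\begin{proof}
Put $q=200$ and $\gamma=\delta/\bigl(8q(q+1)^{2q}\bigr)$. Fix an integer $E_1\geq(9/\sqrt\gamma)^q$, and for $j\geq1$ let
\[
E_{j+1}=E_j^2,\qquad D_j=E_j^6,\qquad S_j=E_j^8.
\]
The \emph{rank} of a position $i\in[n]$ is the largest $j$ such that $D_j$ divides $i$, and is $0$ if there is no such $j$. We take $c=2(S_1+q)$.

Going from left to right, choose two-element sets $P_i\subseteq L_i$. We require $P_i$ to be disjoint from the sets of the preceding $S_1-1$ positions, and from the sets of the preceding $q-1$ positions of the same rank. The lists are large enough for this. Each $w_i$ will be taken from $P_i$. The colors in a window of size at most $S_1$ are then distinct, so all tests of size at most $S_1$ are passed.

Color the positions of rank $0$ arbitrarily. In stage $j=1,2,\ldots$ we color the positions of rank $j$ and take care of the tests of size $s$ with $S_j<s\leq S_{j+1}$. Fix $j$ and the colors of all smaller ranks. From now on we consider only tests in this range. For such a test put
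\[
v=\sum_{i\text{ of rank at most }j}f(i)e(w_i),\qquad R=2\Bigl(\frac{s}{D_{j+1}}+1\Bigr),
\]
and call the test \emph{endangered} if $\|v\|_1\leq R$. Its window has at most $R/2$ positions of rank above $j$, and $|f|\leq2$. Hence a test that is not endangered is passed whatever the later stages do. It remains to color the positions of rank $j$ so that no test is endangered.

\begin{claim}
If the positions of rank $j$ in the window of a test are colored independently and uniformly from their sets $P_i$, then the test is endangered with probability at most $E_j^{-199}$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $J$ be an interval with $|J|\geq\delta s$ on which $f=1$. Put $x=\delta s/D_j$, so that $x\geq\delta E_j^2\geq8q$. The interval $J$ contains at least $x-1$ multiples of $D_j$, and of any two consecutive ones at least one has rank $j$. So $J$ contains at least $(x-2)/2\geq x/4$ positions of rank $j$. From these we form at least $x/(8q)$ disjoint groups, each consisting of $q$ successive positions of rank $j$. The sets $\{a_1,b_1\},\ldots,\{a_q,b_q\}$ of the positions in one group are pairwise disjoint.

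Given a map $\chi$ from colors to $\{0,\ldots,q\}$, call the group \emph{good} if $\chi(a_p)=p$ and $\chi(b_p)=0$ for all $p\in[q]$. A uniformly random map makes a given group good with probability $(q+1)^{-2q}$. We may therefore fix $\chi$ so that the number $G$ of good groups is at least $\gamma s/D_j$.

For $p\in[q]$ let $v_p$ be the sum of the coordinates of $v$ indexed by $\chi^{-1}(p)$. Condition on all colors outside the good groups. Then $v_1,\ldots,v_q$ are independent, and each is a constant plus the number of heads in $G$ fair coin tosses. Each takes any given value with probability at most $G^{-1/2}$. If the test is endangered, then $|v_p|\leq R$ for all $p$. Since $E_j^8<s\leq E_j^{16}$, we have
\[
\frac{2R+1}{\sqrt G}\leq\frac1{\sqrt\gamma}\left(\frac{4\sqrt{sD_j}}{D_{j+1}}+5\sqrt{\frac{D_j}{s}}\right)\leq\frac{9}{\sqrt\gamma\,E_j}.
\]
The $q$-th power of the right side is at most $E_j^{1-q}$.
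\end{proof}

Let $p_1<\cdots<p_\nu$ be the positions of rank $j$. We have just seen that every window contains one of them, so we may assume $\nu\geq1$. A test is \emph{due} at the last position of rank $j$ in its window. Order the tests arbitrarily. Algorithm \ref{alg} keeps a sequence $z$ of colors for an initial segment of $p_1,\ldots,p_\nu$, and takes its decisions from a seed in $\{1,2\}^M$.

\begin{algorithm}[ht]
\caption{Stage $j$ with seed $(x_1,\ldots,x_M)$}\label{alg}
$z\gets$ the empty sequence\;
\For{$i=1,\ldots,M$}{
 $p\gets p_{|z|+1}$\;
 append to $z$ the $x_i$-th color of $P_p$\;
 \uIf{\textup{some test due at $p$ is endangered}}{
  $t\gets$ the number of positions of rank $j$ in the window of the first such test\;
  erase the last $t$ terms of $z$\;}
 \ElseIf{$|z|=\nu$}{\Return $z$\;}
}
\end{algorithm}

If the algorithm returns $z$, then no test is endangered. Indeed, each test was checked when the position at which it is due was colored for the last time, and no earlier position has changed since. Suppose, then, that the algorithm returns for no seed of any length.

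Write $S=S_{j+1}=E_j^{16}$. At most $S^{10}$ tests are due at a given position, since there are at most $S^2$ choices for the window and for each of the four intervals. Suppose we know the value of $z$ after a step and the number $t\in[S]$ of terms erased in this step. Then we know $p$. By the Claim, the number of possibilities for the erased block is at most
\[
B_t=\bigl\lfloor S^{10}\,2^tE_j^{-199}\bigr\rfloor\leq2^tE_j^{-39}.
\]
Put $B_0=1$. The \emph{log} of a seed consists of the final value of $z$ and one record for each step. The record gives the number $t\geq0$ of erased terms and the index, in $[B_t]$, of the erased block in the lexicographic list of these possibilities.

\begin{claim}
Different seeds of length $M$ have different logs.
\end{claim}

\begin{proof}[Proof of the Claim]
The value of $z$ after step $i$ and the record of this step determine the erased block. Hence they determine $z$ just after the new color was appended. The last term of that sequence gives $x_i$, and deleting it gives $z$ after step $i-1$. So the seed can be read backwards from the log.
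\end{proof}

Let $\beta=2-1/S$. There are fewer than $2^{\nu+1}$ final values of $z$, and at most $M$ terms are erased in total. Therefore
\[
2^M\leq2^{\nu+1}\sum_{t_1+\cdots+t_M\leq M}\ \prod_{i=1}^MB_{t_i}
\leq2^{\nu+1}\beta^M\Bigl(\sum_{t=0}^SB_t\beta^{-t}\Bigr)^M.
\]
For $t\leq S$, Bernoulli's inequality gives $(2/\beta)^t\leq2$. Thus
\[
\beta\sum_{t=0}^SB_t\beta^{-t}\leq\beta+4SE_j^{-39}=2-E_j^{-16}+4E_j^{-23}<2,
\]
and the previous inequality fails for large $M$. So every stage can be completed.
\end{proof}

For Theorem \ref{thm:explicit} we need the following sequence. The sequence and the identity \eqref{eq:val} come from the work of Cambie, Kalviainen and Shallit \cite{CKS26} on lattice walks without collinear points. We include a full proof.

\begin{lemma}\label{lem:double}
There is an infinite sequence $u$ over $8$ symbols with no nonempty factors $X,Y$ such that $\Psi(Y)=2\Psi(X)$.
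\end{lemma}

\begin{proof}
Define $\sigma_n\in\mathbb Z/4\mathbb Z$ by $\sigma_0=0$, $\sigma_{2n}=-\sigma_n$ and $\sigma_{2n+1}=1-\sigma_n$. The differences $d_n=\sigma_{n+1}-\sigma_n$ satisfy $d_{2n}=1$ and $d_{2n+1}=-1-d_n$, so they all lie in $\{1,2\}$. Hence $u_n=(\sigma_n,\sigma_{n+1})$ takes at most $8$ values.

Let $z_n=\sum_{t<n}\mathrm i^{\sigma_t}$, where $\mathrm i^2=-1$, and let $\nu_2$ be the $2$-adic valuation. We show by induction on $b-a$ that
\begin{equation}\label{eq:val}
\nu_2\bigl(|z_b-z_a|^2\bigr)=\nu_2(b-a)\qquad\text{whenever $a<b$ and $\sigma_a=\sigma_b$.}
\end{equation}
If $b-a$ is odd, then the real and imaginary parts of $z_b-z_a$ have an odd sum, so $|z_b-z_a|^2$ is odd. Otherwise write $a=2a'+\theta$ and $b=2b'+\theta$ with $\theta\in\{0,1\}$. Then $\sigma_{a'}=\sigma_{b'}$. The recurrence gives $z_{2n+\theta}=(1+\mathrm i)\overline{z_n}+\theta\,\mathrm i^{-\sigma_n}$. Thus $|z_b-z_a|^2=2|z_{b'}-z_{a'}|^2$, which completes the induction.

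Now let $X=u_a\ldots u_{b-1}$ and $Y=u_g\ldots u_{h-1}$ be nonempty with $\Psi(Y)=2\Psi(X)$. Summing $e(\sigma')-e(\sigma)$ over the terms $(\sigma,\sigma')$ of $X$ and of $Y$ gives
\[
e(\sigma_h)-e(\sigma_g)=2\bigl(e(\sigma_b)-e(\sigma_a)\bigr).
\]
This forces $\sigma_a=\sigma_b$ and $\sigma_g=\sigma_h$. Summing $\mathrm i^\sigma$ instead gives $z_h-z_g=2(z_b-z_a)$. By \eqref{eq:val}, $\nu_2(h-g)=\nu_2(b-a)+2$. But $h-g=2(b-a)$.
\end{proof}

A path has a single vertex of least depth, so vertex colorings need a slightly different property.

\begin{lemma}\label{lem:vertex}
Let $N\geq2$, and let $w$ be an infinite sequence in which equal terms are at distance at least $N$. Suppose that
\begin{equation}\label{eq:star}
\Psi(Y)\neq\Psi(aX)+\Psi(X)
\end{equation}
for all factors $Y$ and $aX$, where $a$ is a single term and $X$ is nonempty. Then coloring the vertices of a tree by $w$ creates no abelian power of exponent above $2+\frac1N$.
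\end{lemma}

\begin{proof}
Let a path read an abelian power $X_1X_2X_3$ of exponent $2+\frac ml$. Shift the indices of $w$ so that the top of the subpath $X_1X_2$ has depth $0$, and write $\Psi[x,y]$ for $\Psi(w_x\ldots w_y)$. Read $X_1X_2$ in the direction in which the top is the $\tau$-th vertex with $\tau\leq l$, and put $d=l-\tau$. The two halves are anagrams, so
\[
\Psi[0,\tau-1]+\Psi[1,d]=\Psi[d+1,d+l].
\]
Adding $\Psi[0,d]$ and subtracting $\Psi[0,\tau-1]$ gives $\Psi[0,d]+\Psi[1,d]=\Psi[\tau,d+l]$. By \eqref{eq:star} we have $d=0$. The equation now says $w_0=w_l$, so $l\geq N$.

In the original direction, the top is therefore the last vertex of $X_1$ or the first vertex of $X_2$. In the first case the condition on $X_3$ reads $\Psi[l-m,l-1]=\Psi[l+1,l+m]$. In the second case it reads $\Psi[l-m+1,l]=\Psi[l,l+m-1]$, and $w_l$ cancels. So $w$ has a factor $Zw_lZ'$ in which $Z$ and $Z'$ are anagrams of length $m$ or $m-1$. Since $\Psi(Zw_lZ')=\Psi(w_lZ')+\Psi(Z')$, condition \eqref{eq:star} forces $Z'$ to be empty. Hence $m=1$ and $\frac ml\leq\frac1N$.
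\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $u=u_0u_1\ldots$ be given by Lemma \ref{lem:double}, with symbols $0,\ldots,7$.

\smallskip
\noindent\textbf{Part (i).} Color the edges by $u$, and suppose that a path reads an abelian power $X_1X_2X_3$. The top of $X_1X_2$ splits it into parts with $\tau\leq l$ and $2l-\tau$ edges. Put $d=l-\tau$, and shift the indices so that the edges going down from the top have depth $0$. Then
\[
\Psi[0,\tau-1]+\Psi[0,d-1]=\Psi[d,d+l-1].
\]
As before, this gives $2\Psi[0,d-1]=\Psi[\tau,d+l-1]$, so $d=0$ by Lemma \ref{lem:double}. Thus the top lies between $X_1$ and $X_2$, and the condition on $X_3$ reads $\Psi[l-m,l-1]=\Psi[l,l+m-1]$. Hence $\Psi[l-m,l+m-1]=2\Psi[l,l+m-1]$, contrary to Lemma \ref{lem:double}.

\smallskip
\noindent\textbf{Part (ii).} Let $u'$ be a copy of $u$ on $8$ new symbols, and let $w=u_0u'_0u_1u'_1\ldots$. Adjacent terms of $u$ differ by Lemma \ref{lem:double}, so equal terms of $w$ are at distance at least $4$. Suppose that $\Psi(Y)=\Psi(aX)+\Psi(X)$ with $X$ nonempty. Delete all symbols of the copy that contains $a$. The first term of $X$ survives, and what remains of $X$ and $Y$ contradicts Lemma \ref{lem:double}. So Lemma \ref{lem:vertex} applies with $N=4$.

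\smallskip
\noindent\textbf{Part (iii).} We start from the periodic sequence $n\bmod N$ and overwrite a few terms with two new colors $*_0$ and $*_1$. For $g,p\in\{0,1\}$ and $0\leq x\leq7$ put $h(g,p,x)=3(16p+8g+x)$. Let $H_g$ be the set of the $16$ residues $h(g,p,x)$ modulo $N$. As $N\geq96$, the sets $H_0,H_1$ are disjoint, and any three cyclically consecutive residues include at most one element of $H_0\cup H_1$. For $t\geq0$ let
\[
n_{g,t}=\lfloor3t/2\rfloor N+h(g,\,t\bmod2,\,u_t).
\]
For $n\geq0$, put $w_n=*_g$ if $n=n_{g,t}$ for some $g$ and $t$, and $w_n=n\bmod N$ otherwise.

The difference $n_{g,t+1}-n_{g,t}$ lies in $[N+27,N+69]$ for even $t$, and in $[2N-69,2N-27]$ for odd $t$. Also $n_{g,0}<N$. So equal terms of $w$ are at distance at least $N$, and every factor of length $2N-1$ contains both $*_0$ and $*_1$.

It remains to check \eqref{eq:star}. Suppose that $\Psi(Y)=\Psi(aX)+\Psi(X)$ with $X$ nonempty, and fix occurrences of $Y$ and $aX$. The residues taken an odd number of times by the positions of $Y$ form a cyclic arc. This arc has odd length, because $|Y|$ is odd. Residues outside $H_0\cup H_1$ are never overwritten, and every color other than $a$ occurs in $Y$ an even number of times. So the arc contains at most one residue outside $H_0\cup H_1$, and therefore consists of a single residue $\beta$. It follows that $|Y|=2jN\pm1$ for some $j$, and $j\geq1$ since $|Y|\geq3$. Depending on the sign, $X$ or $aX$ has length $jN$.

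For an occurrence $Z$ of a factor, let $Q(Z)$ be the vector counting the residues of its positions. Let $\alpha$ be the residue of the position of $a$. The lengths just found give
\begin{equation}\label{eq:Q}
Q(Y)-Q(aX)-Q(X)=\pm\bigl(e(\beta)-e(\alpha)\bigr).
\end{equation}
Choose $g$ with $\alpha\notin H_g$. A position has its residue in $H_g$ exactly when its color is in $H_g\cup\{*_g\}$. So the coordinates in $H_g$ on the left of \eqref{eq:Q} sum to $0$. Hence $\beta\notin H_g$, and all these coordinates vanish.

For $y\in H_g$, the number of overwritten positions of residue $y$ in $Z$ is the $y$-th coordinate of $Q(Z)-\Psi(Z)$. We conclude that this number is twice as large for $Y$ as for $X$. The indices $t$ for which $n_{g,t}$ lies in $X$ form an interval, and so define a factor $X'$ of $u$. Define $Y'$ from $Y$ in the same way. The residue of $n_{g,t}$ determines $u_t$, so $\Psi(Y')=2\Psi(X')$. Since $|Y|\geq2N-1$, the factor $Y'$ is nonempty. This contradicts Lemma \ref{lem:double}.

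\smallskip
\noindent\textbf{The lower bound.} We adapt the pigeonhole argument of \cite{WW18}. Take a complete tree with $3N$ levels in which every inner vertex has more than $N^{3N}$ children, and color it with $N$ colors. Label the vertices from the leaves upwards. The label of a leaf is its color. For an inner vertex, select two children with the same label, and put the color of the vertex in front of that label.

Let $w_1\ldots w_{3N}$ be the label of the root. For each $i<3N$, some vertex starts two downward paths, through different children, that both read $w_i\ldots w_{3N}$. If $w_i=w_{i+l}$ with $1\leq l<N$, then some path reads
\[
(w_{i+l}\ldots w_{i+1})\,(w_i\ldots w_{i+l-1})\,w_{i+l}.
\]
This is an abelian power of exponent $2+\frac1l>2+\frac1N$. Otherwise any $N$ consecutive terms are distinct. Then $w_1\ldots w_{3N}$ has period $N$ and is a cube.
\end{proof}

In \cite{KM13}, the colors on the path from the root determine which vertex the procedure visits next. To prove Theorem \ref{thm:lists} we hand this descent to an adversary. The branches he takes record the colors he has seen, and the lists below react to the record. A binary tree is too narrow to record all the colors, but it can record, with a delay, how often each was used.

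Fix $r\geq2$ and $D\geq1$, and consider the following game with parameter $k$. In each round Lister names an ordered list of $k$ colors, and Painter appends $D$ colors from this list to a sequence. The \emph{tally} of the round is the vector in $\{0,\ldots,D\}^k$ that counts the uses of each entry of the list. A \emph{strategy} specifies a finite number of rounds, and gives the list of round $n$ as a function of the tallies of rounds $1,\ldots,n-2$. We extend these functions arbitrarily to all sequences of vectors in $\{0,\ldots,D\}^k$. A strategy is \emph{winning} if every resulting sequence has an $r$-anagram as a factor.

The next proof ends with the known observation that bounded discrepancy forces abelian powers, by van der Waerden's theorem (see \cite{RSZ11}).

\begin{lemma}\label{lem:game}
For all $r$, $D$ and $k$, Lister has a winning strategy.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, Lister repeats one list $r$ times. Suppose that $\mathcal S$ is a winning strategy for $k-1$, with $t$ rounds and $M$ colors in all. Put $\Lambda=tD$ and $U=M+2\Lambda M$.

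Lister takes two disjoint sets of $U$ colors and plays in \emph{phases} of $t$ rounds, using the two sets alternately. When a phase starts, he therefore knows how often each color of its set has been used. Let $a_0,\ldots,a_M$ be the $M+1$ least used colors of this set, in nondecreasing order of use. During the phase he follows $\mathcal S$ on the colors $a_1,\ldots,a_M$, adding $a_0$ to every list and ignoring its coordinate in the tallies. If Painter avoids $a_0$ throughout some phase, then $\mathcal S$ produces an $r$-anagram. So we may assume that she uses $a_0$ in every phase.

For one of the two sets, let $z\in\mathbb R^U$ be the vector of the numbers of uses of its colors, with their mean subtracted from every coordinate.

\begin{claim}
After every phase, $\|z\|_2^2\leq4U^2\Lambda^4+\Lambda^2$.
\end{claim}

\begin{proof}[Proof of the Claim]
Consider a phase that uses this set, and let $z$ and $z'$ be the vectors before and after it. The least coordinate of $z$ is $z(a_0)=-\eta$, where $\eta\geq0$. The coordinates sum to $0$, so $(U-M)z(a_M)\leq M\eta$. Thus every color available in the phase has a coordinate at most $\eta/(2\Lambda)$.

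Let $y$ count the $\Lambda$ colors appended in the phase. One of them is $a_0$, so $\langle y,z\rangle\leq-\eta/2$. The vector $z'$ is the orthogonal projection of $z+y$ onto the vectors with sum $0$. Hence
\[
\|z'\|_2^2\leq\|z+y\|_2^2\leq\|z\|_2^2-\eta+\Lambda^2.
\]
If $\eta\geq\Lambda^2$, the norm does not grow. Otherwise $\|z\|_2\leq\|z\|_1\leq2U\eta\leq2U\Lambda^2$, and $z'$ satisfies the bound. Since initially $z=0$, the Claim follows.
\end{proof}

The vector $Uz$ has integer coordinates. So the pair of vectors $z$ of the two sets ranges over a finite set that depends only on $U$ and $\Lambda$. Label each $i\geq0$ with the value of this pair after $2i$ phases. By van der Waerden's theorem there is a number of phases, independent of Painter's moves, within which some $r+1$ integers $i,i+d,\ldots,i+rd$ with $d\geq1$ get the same label. Each of the $r$ blocks appended between these moments contains each of the $2U$ colors exactly $d\Lambda/U$ times. These blocks form an $r$-anagram.
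\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lists}]
Choose $D$ with $2^D\geq(D+1)^k$, and fix a surjection from $\{0,1\}^D$ onto $\{0,\ldots,D\}^k$. Take a winning strategy from Lemma \ref{lem:game}, say with $t$ rounds. Let $T$ be the complete binary tree with $tD$ levels, divided into $t$ \emph{layers} of $D$ consecutive levels.

A path going down from the root makes $D$ binary choices to enter its vertices in layer $n\geq2$. Through the surjection these choices encode a vector, which we call the \emph{report} on round $n-1$. For a vertex $v$ in layer $n$, the path from the root to $v$ determines the reports on rounds $1,\ldots,n-2$. Give $v$ the list that the strategy names in round $n$ when these reports are the tallies.

Now take any coloring from these lists and descend from the root. Cross the first layer arbitrarily. The $D$ vertices visited in layer $n$ share one list, so their colors have a tally. Cross layer $n+1$ by choices that encode this tally. All reports along the resulting path are true, so its colors form a play against the strategy. Hence they contain an $r$-anagram.
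\end{proof}

\end{document}
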